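# Hinged dissections of polyregulars with O(n√k) pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demaine, Demaine, Eppstein, Frederickson and Friedman gave one hinged dissection with ⌈k/2⌉(n−1) pieces that forms every edge-to-edge gluing of n regular k-gons. We reduce the number of pieces to √(60k)·n. For n ≥ log₂k, we prove that the order n√k is optimal among dissections whose pieces do not straddle cells, and that arbitrary dissections need Ω(nk^{1/4}) pieces. We also prove that forming all n-ominoes takes at least 0.61n − O(1) pieces.

## 1. Introduction

An *n×k-regular* is a connected edge-to-edge gluing of $n$ non-overlapping regular $k$-gons with unit sides, called *cells*. Holes are allowed. Let $M(n,k)$ be the least number of pieces in a hinged dissection that forms every $n\times k$-regular.

**Previous results.** Demaine, Demaine, Eppstein, Frederickson and Friedman [1] proved
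$$M(n,k)\le \lceil k/2\rceil(n-1)\qquad(n\ge2).$$
They asked how many pieces are necessary for $n$-ominoes, and noted that they knew no nontrivial lower bound.

Later work treated continuous motions [3] and three dimensions [4]. Abbott et al. [2] proved that any finite set of polygons of equal area has a common hinged dissection. Their pseudopolynomial bound concerns a constant number of targets and does not improve the bound above. To my knowledge, that bound has remained the best known.

**New results.**

**Theorem 1.** For all $n\ge1$ and $k\ge3$,
$$M(n,k)\le\sqrt{60k}\;n.$$
More precisely, $M(n,k)\le\bigl(30u-24+\frac{k}{2u}\bigr)n$ for every integer $u$ with $2\le u\le k/12$. In the configurations constructed, every piece lies within one cell.

Taking $u=2$ improves the coefficient $\lceil k/2\rceil$ for every $k\ge145$.

In a configuration, call an edge shared by two cells a *cut* if it meets the interior of no piece.

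**Theorem 2.** Let $\delta>0$ and $n\ge\log_2k$. Suppose a hinged dissection forms every $n\times k$-regular with at least $\delta n$ shared edges being cuts. Then it has at least $c_\delta n\sqrt k$ pieces, where $c_\delta>0$ depends only on $\delta$.

Thus, for $n\ge\log_2k$, the optimum is $\Theta(n\sqrt k)$ when pieces lie within cells. The next two theorems put no restriction on the pieces.

**Theorem 3.** There is an absolute constant $c>0$ such that $M(n,k)\ge c\,nk^{1/4}$ whenever $n\ge\log_2k$.

**Theorem 4.** Up to rigid motion, a hinged dissection with $m$ pieces has at most $(27/4)^{m-1}$ configurations that form simple polygons. Consequently $M(n,4)\ge0.61n-O(1)$, and $M(n,k)=\Theta(n)$ for each fixed $k$.

For unrestricted pieces, I do not close the gap between the exponents $1/4$ and $1/2$. Theorem 1 gives no improvement for small $k$, such as $k=3,4,6$.

## 2. The model

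We follow [1, 2]. A hinged dissection is a connected system of simple polygons, the *pieces*, joined at vertices by *hinges*. A hinge joins two or more pieces in a fixed cyclic order. Each vertex of a piece belongs to at most one hinge.

A *configuration* places the pieces by orientation-preserving motions, with disjoint interiors, respecting the hinges and their cyclic orders. Two hinges at the same point may not cross, meaning that their pieces may not alternate around that point. As in [1], pieces may overlap while moving between configurations.

Our dissection is a closed chain with pendant pieces. By [1, §7], any $m$-piece hinged dissection can be refined to a single closed chain with at most $3m-3$ pieces. So the bound $O(n\sqrt k)$ also holds for chains.

## 3. The construction

The construction in [1] puts a hinge at every second vertex of a cell. We use hinges about $\sqrt k$ vertices apart, mounted on a *slider* that can turn about the centre of the cell. Slack in the chain is stored in fans of thin triangles, a device adapted from the kite sweeps of [2].

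Fix $2\le u\le k/12$ and put $s=u-1$.

### 3.1 Teeth and fans

Let a cell have centre $O$ and vertices $v_j$ in counterclockwise order. Let *edge $j$* be $v_jv_{j+1}$, and let *sector* $S_j$ be the triangle $Ov_jv_{j+1}$.

A *tooth* is an isosceles triangle with base 1 and base angles $\beta$. Write $T(p,q)$ for the tooth to the left of the directed unit segment $pq$. Its *entry* is $p$ and its *exit* is $q$. Put $T_j=T(v_j,v_{j+1})$.

For $1\le i\le s$, turn the ray $v_jO$ towards $v_{j+1}$ through the angle $(2i-1)\beta$. Let $z_{j,i}$ be the point of the resulting ray at distance 1 from $v_j$. Define rhombi and *fans* by
$$L_{j,i}=T(v_j,z_{j,i})\cup T(z_{j,i},v_j),\qquad \Phi_{j,i}=L_{j,1}\cup\dots\cup L_{j,i},\qquad\Phi_{j,0}=\emptyset.$$
Consecutive rhombi share a side.

Since $|Ov_j|>1$, we can choose $\beta$ so small that:

- $T_j$ and $\Phi_{j,s}$ lie in $S_j$ and meet only at $v_j$;
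- $T_j$ meets $\partial S_j$ only in its base;
- $\Phi_{j,s}$ meets $\partial S_j$ only in one side of $L_{j,1}$, which lies on $v_jO$.

### 3.2 A module

A *module* fills the sectors $S_0,\dots,S_{w-1}$, where $2s+2\le w\le\lceil k/6\rceil$. Put $\ell=w-2s-1\ge1$. The module has the following pieces, where we take the closure after each set difference.

- **Slider.** Cut $(S_0\cup\dots\cup S_{\ell-1})\setminus\Phi_{0,s}$ along radii $Ov_{c_i}$, where $0=c_0<\dots<c_p=\ell$ and $c_i-c_{i-1}\le2s+2$. We use $p=\lceil\ell/(2s+2)\rceil=\lfloor w/(2s+2)\rfloor$ pieces. The $i$th has entry $v_{c_{i-1}}$ and exit $v_{c_i}$.
- **Anchor.** This is $S_{w-1}\setminus\Phi_{w-1,s}$, with entry $v_{w-1}$ and exit $v_w$.
- **Petals.** For $1\le i\le s$, let
$$K_i=\bigl((S_0\cup S_1)\setminus(T_0\cup T_1\cup\Phi_{0,i-1})\bigr)\cup\Phi_{2,i}.$$
So $K_i$ has a dent of $i-1$ rhombi on one side and a bulge of $i$ rhombi on the other.
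- **Two curtains**, each consisting of $2s$ teeth.

All pieces are simple polygons by the choice of $\beta$. Their number is
$$5s+1+\lfloor w/(2s+2)\rfloor.\tag{1}$$

Hinge the first curtain, the slider, the second curtain and the anchor into a chain, joining each exit to the next entry. Call these pieces *links* and these hinges *joints*. One further hinge joins $K_1,\dots,K_s$ and the anchor, in this cyclic order, at their vertices $O$.

**Lemma 5.** For each $x\in\{0,\dots,s\}$, the module has a configuration, called *state $x$*, with the following properties.

1. It fills $S_0\cup\dots\cup S_{w-1}$, and the chain runs from $v_0$ to $v_w$.
2. The joints of the slider lie at $v_{c_i+2x}$ for $0\le i\le p$.
3. At each $v_j$, the entries and exits of links occur clockwise in the same order as along the chain.

*Proof.* Put $a=2x$ and $b=2x+\ell$. Rotate the petals and the slider about $O$ into the following positions, each petal taking two sectors.

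| Sectors | $0,\dots,a-1$ | $a,\dots,b-1$ | $b,\dots,w-2$ | $w-1$ |
|---|---|---|---|---|
| Pieces | $K_1,\dots,K_x$ | slider | $K_{x+1},\dots,K_s$ | anchor |

Regard the anchor as $K_{s+1}$. For $i\ne x$, the bulge of $K_i$ exactly fills the dent of $K_{i+1}$. If $x>0$, the bulge of $K_x$ fills the first $x$ rhombi of the slider's dent. What remains uncovered is, in order,
$$T_0,\dots,T_{a-1},\ L_{a,x+1},\dots,L_{a,s}$$
and
$$L_{b,1},\dots,L_{b,x},\ T_b,\dots,T_{w-2}.$$

Read each $L_{j,i}$ as $T(v_j,z_{j,i})$ followed by $T(z_{j,i},v_j)$. Each list is then a chain of $2x+2(s-x)=2s$ teeth. The first runs from $v_0$ to $v_a$, and the second from $v_b$ to $v_{w-1}$. Place the curtains there.

Properties 1 and 2 follow. The teeth of a fan are traversed clockwise, which gives property 3 and shows that joints do not cross. The petals and the anchor have the same cyclic order at $O$ in every state. ∎

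As $x$ varies, the vertex $v_{c_i+2x}$ touches all the edges $c_i-1,\dots,c_i+2s$. Since $c_{i+1}-c_i\le2s+2$ and $c_p+2s=w-1$, we obtain:

$(*)$ *For each of the edges $0,\dots,w-1$, some state puts a slider joint at an endpoint of that edge.*

In state 1, all slider joints lie among $v_2,\dots,v_{w-1}$. Hence:

$(**)$ *In state 1, both cell edges at any slider joint belong to the module.*

### 3.3 Proof of Theorem 1

Divide a cell into six modules of widths $\lfloor k/6\rfloor$ or $\lceil k/6\rceil$, and join their chains into a cycle. The *type* of a joint is its position in this cycle. Our dissection is the closed chain that repeats this sequence of six modules $n$ times, with their petals. By (1), it has at most
$$\Bigl(30s+6+\frac{k}{2s+2}\Bigr)n=\Bigl(30u-24+\frac k{2u}\Bigr)n$$
pieces.

Take any $n\times k$-regular and a rooted spanning tree of its cell adjacency graph. Let $r$ be the inradius of a cell. The centres of two neighbours of a cell are at distance $2r$ from its centre, and at least $2r$ from each other. They therefore subtend an angle of at least $\pi/3$, so the two shared edges are at least $k/6$ positions apart. Hence *a module contains at most one shared edge*, however the cell is divided.

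Fill each cell with its own six-module cycle, working outwards from the root. For each child of a cell, use $(*)$ to put a slider joint at an endpoint $v$ of the shared edge. In the child, put the corresponding module in state 1, and rotate the child's filling so that its joint of the same type lies at $v$.

By $(**)$, that module of the child contains the edge shared with the parent. It therefore contains no other shared edge, and the states needed for the child's own children are still free.

Now splice the cycles as in [1]. At each chosen point $v$, write the two joints as (exit, entry) pairs $(A,B)$ and $(A',B')$. Replace them by $(A,B')$ and $(A',B)$.

No third cell touches $v$, since the interior angle of a cell exceeds $2\pi/3$. By Lemma 5(3), the clockwise order of hinged corners at $v$ is $A,B,\dots,A',B',\dots$, and every other joint there joins two consecutive hinged corners. So no crossing arises. At all other points, hinges from different cells occupy disjoint angular ranges. The same holds for the six hinges at the centre of a cell.

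Each splice merges two cycles at joints of equal type, so it preserves the periodic sequence of links. After $n-1$ splices we have exactly our dissection. This proves the second bound.

If $k>60$, put $u_0=\sqrt{k/60}$ and $u=\lceil u_0\rceil$. Then $2\le u\le k/12$, and
$$30u+\frac k{2u}=60u_0+\frac{30(u-u_0)^2}{u}\le\sqrt{60k}+15.$$
If $k\le60$, the $\lceil k/2\rceil n$-piece dissection of [1, §4.2] suffices, and its pieces lie within cells. ∎

## 4. The boundary walk

Consider a hinged dissection with $m\ge2$ pieces. Removing attachments destroys no configuration, so we may assume that its piece–hinge incidence graph is a tree.

Walk counterclockwise along the boundary of a piece. At each hinge, switch to the next piece in counterclockwise order. This gives one closed *boundary walk*, which does not depend on the configuration.

Call the switches *gaps*, and call the rigid paths between consecutive gaps *sides*. There are $g\le2m-2$ of each. A side never doubles back on itself, because pieces are simple polygons.

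Fix a configuration that forms a simple polygon $F$. The piece boundaries form a plane graph, and we subdivide the walk at its vertices. The walk traverses each edge on $\partial F$ once. It traverses each interior edge twice, in opposite directions.

A *corner* is a transition between consecutive edges of the walk. It is either a gap or an interior angle of a piece, possibly a straight angle.

**Lemma 6.** The walk visits the edges of $\partial F$ in counterclockwise order. Between two consecutive ones, it traverses interior edges in properly nested pairs.

*Proof.* Shrink the pieces slightly and replace each hinge by a thin connector. Since hinges do not cross, the result is a topological disk inside $F$ whose boundary follows the walk.

Draw a short transversal across each interior edge, joining its two traversals. Also draw one from each traversal of a boundary edge to $\partial F$. These arcs are disjoint and lie in an annulus. The arcs of the second kind have the same cyclic order on both boundary circles, and they cut the annulus into disks. The arcs of the first kind are non-crossing chords of those disks. ∎

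Call the part of the walk between consecutive boundary edges, including its corners, an *excursion*. By Lemma 6, it is the contour of a rooted plane tree, possibly a single node. The root lies on $\partial F$, and each corner belongs to one node. Different nodes may occupy the same point of the plane. We count the two boundary edges in the degree of the root.

A node is *regular* if it has degree 2 and contains no gap. All other nodes, and their corners, are *singular*. We use four facts.

**(W1)** *The two corners of a regular non-root node have opposite turning angles. The corner of a regular root has the turning angle of $\partial F$.* This follows directly from the definition.

**(W2)** *A singular node without a gap has degree at least 3.* Indeed, a node of degree 1 contains a gap, because sides do not double back.

**(W3)** *A node without a gap is incident to every edge at its point. If that point lies on $\partial F$, the node is a root.* Indeed, each of its corners passes from one edge to the next edge clockwise around the point, through the interior of a piece.

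**(W4)** *There are at most $8m$ singular corners.* The trees and $\partial F$ form a connected graph with one cycle, so $\sum(\deg-2)=0$. If there are $l$ leaves, the nodes of degree at least 3 have total degree at most $3l$. At most $g-l$ nodes of degree 2 contain a gap. The number of singular corners is therefore at most $4l+2(g-l)\le4g$.

## 5. Proof of Theorem 4

We reconstruct the configuration from the answers to yes/no questions. Maintain a partition of the pieces into *bodies*, within each of which the relative positions are known. Initially each piece is a body.

Read the sides in order, keeping a stack of uncancelled segments. When reading a side, compare its first unread segment with the top of the stack, if the stack is nonempty. In the configuration, one of these segments starts where the other ends. We must decide whether they overlap in opposite directions.

- If they lie in one body, we already know.
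- Otherwise, ask. A "yes" gives a common point and direction, so it determines the relative position of the two bodies. Merge them.

If the segments overlap, cancel their common part and repeat. If they do not, or if the stack is empty, push the rest of the side. Thus each side produces at most one "no".

After the last side, compare the top and the bottom of the stack in the same way, until they do not overlap. By Lemma 6, all interior edges have now been cancelled, since an innermost surviving pair would be adjacent. Any two pieces sharing an edge are therefore in one body. As $F$ has connected interior, only one body remains. In particular, the last phase produces no "no".

So there are exactly $m-1$ answers "yes" and at most $2m-2$ answers "no". Padding with "no" bounds the number of configurations by
$$\binom{3m-3}{m-1}\le(27/4)^{m-1}.$$

Horizontally convex $n$-ominoes are simple polygons. Their number up to translation is $\Theta(\lambda^n)$, where $\lambda=3.205569\ldots$ (see [5]). Since $\log\lambda/\log(27/4)>0.61$, we get $M(n,4)\ge0.61n-O(1)$.

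For general $k$, describe a path of cells by the directions $d_1,\dots,d_{n-1}$ of the steps between consecutive centres. The gluing condition is
$$d_{i+1}\in d_i+\pi+(2\pi/k)\mathbb Z.\tag{2}$$
For odd $i$, choose $d_i=\pm\pi/k$ freely. For even $i$, take $d_i=0$ if $k$ is odd and $d_i=\pi/k$ if $k$ is even.

The resulting shapes are simple polygons. For $k=3,4$ they are staircase strips in the regular tilings. For $k\ge5$, the condition $|d_i|\le\pi/4$ already forces non-consecutive cells to be disjoint. Their centres are at least $2\sqrt2\,r>2R$ apart horizontally, where $r$ and $R$ are the inradius and circumradius.

There are $2^{\lfloor n/2\rfloor}$ such sequences. A polygon has at most $kn$ unit boundary edges, and the choice of one as a fixed unused edge of the first cell determines the sequence. So at most $kn$ sequences give the same polygon up to rigid motion. Hence $M(n,k)\ge c_kn$ for some $c_k>0$. ∎

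## 6. Heights, and the proof of Theorem 2

Theorem 4 implies Theorems 2 and 3 for bounded $k$. From now on, $k$ is large and $n\ge\log_2k$. Fix an $m$-piece dissection that forms all $n\times k$-regulars, and put $\mu=m/n$.

### 6.1 Snakes

Fix the first cell. By (2), the possible directions $d_i$ form a coset of $(2\pi/k)\mathbb Z$ that depends only on the parity of $i$. A *snake* is a path of $n$ cells with
$$d_i\in[\pi/6,\pi/4]\ \text{ if }\lfloor i/20\rfloor\text{ is even},\qquad d_i\in[-\pi/4,-\pi/6]\ \text{ otherwise}.$$
Each $d_i$ has at least $k/25$ possible values, independently of the others. As in §5, snakes are simple polygons. Fix one configuration for each snake.

The $i$th *neck* $u_i$ is the lower endpoint of the $i$th shared edge. It is a reflex vertex with turning angle $-\pi+4\pi/k$. Put
$$Y_i=(k/2-2)\,i+kd_i/(2\pi).$$
The number of convex vertices between $u_i$ and $u_{i+1}$ is $Y_{i+1}-Y_i\ge k/4-2$.

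**Lemma 7.** No piece contains 60 consecutive necks of a snake.

*Proof.* A path of cells with 2-periodic directions in $[-\pi/4,\pi/4]$ lies in a strip of width $4R$. Hence every piece fits in such a strip.

Any 60 consecutive necks include $u_{20a}$, $u_{20a+20}$ and $u_{20a+40}$ for some $a$. The centres of the corresponding cells form a triangle with two sides of length at least $20r$, meeting at an angle in $[\pi/2,2\pi/3]$. Its width exceeds $8r$. The three necks therefore have width greater than $8r-2R>4R$. ∎

### 6.2 Heights

Give a vertex inside a side *weight* $+1$ if its turning angle is $2\pi/k$, and weight $-1$ if it is $-2\pi/k$. All other corners, including gaps, have weight 0. This signed count is modelled on Brooks's counting quasimorphisms [6].

Starting at a fixed gap, write the boundary walk out twice. This gives a path with at most $4m$ sides, which we treat as distinct. The *height* of an edge or gap on this path is the total weight preceding it. Heights do not depend on the configuration.

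For a snake, let $e_i$ be the boundary edge arriving at $u_i$. Regard the snake's walk as the part of the doubled path from the first occurrence of $e_1$ to the second. Let $y_i$ be the height of $e_i$.

Consider an excursion with $\sigma$ singular corners. By (W1), its total weight is within $2\sigma$ of 1 if its root is a convex vertex, and within $2\sigma$ of 0 otherwise. So (W4) gives
$$y_i=Y_i+\varepsilon_i,\qquad\sum_i|\varepsilon_{i+1}-\varepsilon_i|\le16m.\tag{3}$$

The next lemma says that neck heights cannot be confined to a sparse set.

**Lemma 8.** For each $\delta\in(0,1)$ there is $\eta>0$ with the following property. Let $H$ be an integer with $\mu\le H\le\eta k$. Let $A\subset\mathbb Z$, and suppose that the set $A'$ of integers within $H$ of $A$ has at most $\eta kn$ elements. Then for some snake, after discarding at most $\delta n$ indices, the remaining $y_i$ lie outside $A$ and differ pairwise by more than $H$.

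*Proof.* Put
$$\hat\varepsilon_i=H\lfloor(\varepsilon_i-\varepsilon_1)/H\rfloor,\qquad z_i=Y_i+\varepsilon_1+\hat\varepsilon_i.$$
Then $z_i$ is an integer and $0\le y_i-z_i<H$. By (3), the sequence $\hat\varepsilon$ has total variation at most $17nH$. It therefore has at most $2^n\binom{18n}{n}\le2^{19n}$ possible values.

Call $i$ a *record* if $z_i-2Hi$ exceeds all earlier terms of that sequence. For small $\eta$, each increment of the sequence is at least $k/5-|\hat\varepsilon_{i+1}-\hat\varepsilon_i|$. A maximal run of $l$ non-records thus uses at least $lk/5$ of the variation. So there are at most $85\eta n\le\delta n/2$ non-records. The heights $y_i$ of distinct records differ by more than $H$.

Call a snake *bad* if at least $q=\lceil\delta n/2\rceil$ records have $y_i\in A$. Choose $q$ such records. Their values $z_i$ are increasing and lie in $A'$. The directions $d_i$ at these indices are determined by:

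- the set of indices, with at most $2^n$ choices;
- the sequence $\hat\varepsilon$, with at most $2^{19n}$ choices;
- the set of values $z_i$, with at most $\binom{|A'|}q\le(2e\eta k/\delta)^q$ choices;
- the first of these directions, which fixes $\varepsilon_1$, with at most $k\le2^n$ choices.

The proportion of bad snakes is therefore at most $2^{21n}(50e\eta/\delta)^q$. This is less than 1 for small $\eta$. Any snake that is not bad has the required property. ∎

### 6.3 Proof of Theorem 2

Use the configurations given by the hypothesis. Suppose that the $i$th shared edge is a cut, and that the excursion at $u_i$ has $\sigma_i$ singular corners.

Starting at the root, follow the shared edge through the tree. By (W3), we can continue until we reach a node containing a gap. This happens at the far end of the shared edge at the latest.

Consider the corners of the excursion that precede this gap. A regular node off the path just followed contributes both of its corners or neither, so its total contribution is 0. A regular node on the path has straight corners. Hence $y_i$ is within $\sigma_i$ of the height of a gap.

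Put $H=\lceil16\mu/\delta\rceil$, and let $A$ be the set of integers within $H$ of the height of some gap. By (W4), at most $\delta n/2$ indices have $\sigma_i>H$. So every snake has at least $\delta n/2$ indices with $y_i\in A$. On the other hand,
$$|A'|\le4m(4H+1)\le2H^2n.$$
Lemma 8, applied with $\delta/3$, forces $2H^2>\eta k$. For large $k$, this gives $\mu\ge c_\delta\sqrt k$. ∎

## 7. Proof of Theorem 3

If a piece straddles a shared edge, the argument above no longer relates the neck to a gap. Instead we superimpose many configurations in one graph, in the spirit of Stallings folding [7], and count its arcs in two ways.

Let $\eta$ be the constant of Lemma 8 for $\delta=1/10$. Put
$$t=\lceil6000\mu\rceil,\qquad H_0=(3t)^3.$$
It suffices to prove $5tH_0>\eta k$, since this says $135t^4>\eta k$. Assume the contrary.

Apply Lemma 8 $t$ times with $H=H_0$. Each time, let $A$ consist of the integers within $H_0$ of an earlier neck height. We obtain $t$ snakes whose retained neck heights all differ pairwise by more than $H_0$.

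Call an excursion *light* if it has at most $t$ singular corners. By (W4), each snake has at most $n/750$ other excursions.

From each $e_i$, follow the snake's boundary forwards to the first singular root, which may be at $u_i$ itself. This path lies in one side. By Lemma 7, it contains fewer than 60 necks. Discard $i$ if the excursion reached is not light, and also discard the last 60 indices. Each snake retains at least
$$n-1-\frac n{10}-\frac{60n}{750}-60\ge\frac n2$$
necks.

### 7.1 The graph X(H)

We first make directions and lengths discrete.

**Directions.** Fix a reference position for each piece. The reference edge directions, the rotation angles of the pieces in our $t$ configurations, and $\pi$ generate a finitely generated abelian group. Choose a finite quotient $\Theta$ in which $\pi$, and all nonzero angles between directed edges of any one configuration, remain nonzero. Put $N=|\Theta|$.

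From now on, directions are labels in $\Theta$. Replace each side and each configuration by its $N$ formal rotations. There are now at most $B=4mN$ sides and exactly $tN$ configurations. Each configuration uses the sides that carry its own rotations.

**Lengths.** Subdivide each side at all its vertices in all these configurations. The requirement that the two traversals of each interior edge have equal length is a homogeneous linear system with integer coefficients. It has a positive real solution, and hence a positive integer solution. Use the integer lengths and subdivide into unit edges. Heights and direction labels are kept, and the new nodes are regular.

**Gluing.** Let $H\ge1$. For each side and each integer *shift* $f\in[1-t,H+t]$, take a copy of the side with its heights increased by $f$.

The *offset* of an edge in a light excursion is minus the total weight of the singular corners preceding it in that excursion. We also apply this definition to the boundary edges just before and after the excursion. Offsets lie in $[-t,t]$. By (W1), height plus offset is the same for the two traversals of an interior edge.

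For every interior edge of a light excursion and every $j\in\{1,\dots,H\}$, glue its two traversals with opposite orientations. Each traversal is taken in the copy whose shift is $j$ plus its offset. Call the resulting graph $X(H)$. Each directed edge of $X(H)$ has a well-defined height and direction.

Call a vertex of $X(H)$ *special* if it is the image of either

- an endpoint of a side copy, or
- a singular corner of a light excursion, at a shift $j+o$, where $1\le j\le H$ and $o$ is the offset of one of the two edges at that corner.

The two offsets at a corner differ by at most 1, so its special shifts form an interval.

At a non-special vertex, every gluing identifies both incident edges, and those edges have different directions. So the vertex has degree 2. Thus $X(H)$ splits into *arcs* between special vertices. Let $D(H)$ be the number of arcs.

### 7.2 An upper bound on the number of arcs

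**Lemma 9.** $D(H)\le28mtN\,H^{2/3}+3BH$.

*Proof.* We use rational 1-chains of $X(H)$. For a vertex $x$ of a side, let $[x,f]$ be the image of the path from the start of that side to $x$, in the copy with shift $f$. Let $J(H)$ be the span of these chains over the pairs $(x,f)$ listed in the definition of special vertices.

*Step 1: $\dim J(H)=D(H)$.* Every generator of $J(H)$ is a signed sum of arcs.

For the converse, call a path in the tree of a light excursion a *band* if its ends are singular and its inner nodes are regular. Fix a band and a value of $j$. The difference $[x,f]-[x',f']$ between glued vertices is constant along the band, since each step adds the same edge of $X(H)$ to both chains. At an end of the band, this difference lies in $J(H)$.

So, modulo $J(H)$, the chain $[x,f]$ depends only on the vertex of $X(H)$, and it vanishes at special vertices. Every edge is the difference of the chains at its two ends. Summing along an arc shows that the arc lies in $J(H)$. Arcs are edge-disjoint, so they form a basis.

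In particular, counting generators with (W4) gives
$$D(1)\le2\cdot8m\cdot tN+(2t+1)B\le28mtN.\tag{4}$$

*Step 2: classes.* Consider the singular nodes without gaps in all light excursions. Link two such nodes if their corners give rise to a common special vertex of $X(H)$. Let $V$ be the number of connected classes.

By (W2), each such node has edges leaving in at least three directions. Each of these edges occurs at $H$ different heights at the node's special vertices. So each class accounts for at least $3H$ ends of arcs. Different classes use disjoint sets of vertices. Therefore
$$3HV\le2D(H).\tag{5}$$

*Step 3: for $H\ge2$,*
$$D(H)\le D(H-1)+B+V.\tag{6}$$
The maps $(x,f)\mapsto(x,f)$ and $(x,f)\mapsto(x,f+1)$ respect the gluings. Both therefore define maps $X(H-1)\to X(H)$. Their difference gives a linear map
$$\Delta:J(H-1)\to J(H),\qquad[x,f]\mapsto[x,f+1]-[x,f].$$
Let $W$ be spanned by the image of $\Delta$ and one whole copy of each side. Then $\dim W\le D(H-1)+B$.

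Work modulo $W$. The chains at endpoints of sides all vanish. For a singular corner $c$ of a light excursion, all its special shifts give one value $[c]$. This value is 0 if $c$ is a gap.

We claim that all corners of a singular node have the same value. Use induction from the leaves, each of which has only one corner. Two successive corners of a node enclose a band leading down to another singular node. By the constancy in Step 1, their difference equals the difference between the first and last corners of that lower node. This is 0 by induction.

Hence the difference across every gluing vanishes modulo $W$. So $[x,f]$ modulo $W$ depends only on the vertex of $X(H)$, and linked nodes have equal values. Thus $J(H)/W$ is spanned by $V$ elements, which proves (6).

*Step 4: the recurrence.* Inequalities (5) and (6) give
$$\Bigl(1-\frac2{3H}\Bigr)D(H)\le D(H-1)+B.$$
We have $(1-1/H)^{2/3}\le1-\frac2{3H}$ and $3B(H-1)+B=3BH\bigl(1-\frac2{3H}\bigr)$. Induction now gives $D(H)\le D(1)H^{2/3}+3BH$. Apply (4). ∎

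### 7.3 The contradiction

Take $H=H_0$. For each retained neck and each of the $N$ rotations, select the last unit edge of $e_i$ at each of the shifts $1,\dots,H_0$. These are at least $tnNH_0/2$ directed edges of $X(H_0)$. They are distinct, because any two differ in height or in direction.

Call a non-special vertex a *kink* if the direction changes there and the height does not. Along a stretch of a snake's lower boundary that lies in one side, the kinks are exactly the non-special images of necks.

From a selected edge, follow its side copy forwards. After fewer than 60 necks we reach the first corner of a light excursion. The offset before that corner is 0, so its image is special. Hence the head of a selected edge is either the end of its directed arc or one of the last 59 kinks on that arc.

Each arc therefore carries at most 60 selected edges in each direction. By Lemma 9,
$$\frac{tnNH_0}2\le120\bigl(28mtNH_0^{2/3}+12mNH_0\bigr).$$
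Since $H_0^{1/3}=3t$, this becomes
$$1\le240\Bigl(\frac{28}3+12\Bigr)\frac\mu t=\frac{5120\,\mu}t<1.$$
This contradiction proves Theorem 3. ∎
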